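\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\Ll}{\mathcal L}
\newcommand{\El}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\J}{\mathbf J}
\newcommand{\A}{\mathbf A}
\newcommand{\vv}{\mathbf v}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\mathrm e}
\newcommand{\di}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
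\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Linear response for magnetic Schr\"odinger operators\\ at every Fermi energy, and its range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Kubo formula for an ergodic magnetic Schr\"odinger operator in a uniform electric field $\El$, switched on at rate $\eta$, with no gap or localization hypothesis. At zero temperature we bound the nonlinear part of the current by the Kubo conductivity itself: in every medium and at every Fermi energy, the relative error is $O(|\El|/\eta^2)$ when this ratio is bounded. If the localization length at the Fermi level is finite, the Kubo--St\v reda formula follows in the joint limit $\eta\to0$, $|\El|=O(\eta^2)$. An example in each dimension shows that this region cannot be enlarged.

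\medskip\noindent
\emph{Key words:} Kubo formula, Kubo--St\v reda formula, nonlinear response, magnetic Schr\"odinger operator.
\end{abstract}

\tableofcontents

\section{Introduction}

A derivation of the Kubo formula has to show that the current is differentiable with respect to the electric field. It should also say for which fields the derivative is a good approximation. Bouclet, Germinet, Klein and Schenker \cite{BGKS} settled the first point for ergodic magnetic Schr\"odinger operators, at a fixed switching rate $\eta$. At zero temperature they need the Fermi projection $P$ to satisfy the localization condition of \cite{BES},
\begin{equation}\label{loc}
\E\,\|[x_j,P]\chi_0\|_{\HS}^2<\infty,\qquad j=1,\dots,d ,
\end{equation}
where $\chi_0$ is the indicator of the unit cube. This excludes metals. The extensions in \cite{KK,DG,DL} keep a regularity hypothesis of the same kind. For the lattice Anderson model, Klein and M\"uller \cite{KM} define a zero temperature response at all Fermi energies, and justify it at almost all of them as a limit from positive temperature. Lattice fermions at positive temperature are treated without localization in \cite{BPH}.

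The second point requires estimates that are uniform as $\eta\to0$. These are known under a spectral gap, e.g., \cite{ES,BDF,T,MM}; see \cite{HT} for a review. De Roeck, Elgart and Fraas \cite{DEF} reach very slow switching in a mobility gap, for the time averaged Hall conductance of random lattice models with fractional moment bounds. Translation invariant gapless lattice models are studied in \cite{PS,MPP}. All these results use specific information on the spectrum near the Fermi level.

In this article we remove \eqref{loc} from the derivation of the Kubo formula, and prove an error bound that uses no such information. We then determine exactly in which joint limits condition \eqref{loc} guarantees the Kubo--St\v reda formula.

Let us describe the setting, which is that of \cite{BGKS}. The ergodic Hamiltonian is
\[
H=H_\omega=(-i\nabla-\A_\omega)^2+V_\omega\quad\text{on }\mathrm L^2(\R^d),
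\]
as in Assumption~\ref{assH}, which is in force throughout. The velocity is $\vv=2(-i\nabla-\A_\omega)$. We fix constants $\gamma,c_0$ such that, almost surely,
\begin{equation}\label{c0}
H+\gamma\ge1,\qquad \|e\cdot\vv\,\psi\|\le c_0\|(H+\gamma)^{1/2}\psi\|\quad\text{for all unit vectors }e\in\R^d .
\end{equation}
If $V_\omega\ge0$ one can take $\gamma=1$ and $c_0=2$. The trace per unit volume is $\T(A)=\E\tr\chi_0A_\omega\chi_0$. We write $\la A,B\ra=\T(A^*B)$, and $\K_p$ for the spaces of covariant operators of \cite{BGKS}, with norm $\|A\|_p=\T(|A|^p)^{1/p}$. The Liouvillian $\Ll=[H,\cdot\,]$ is the self-adjoint generator of $A\mapsto\e^{-itH}A\e^{itH}$ on $\K_2$.

The field $\e^{\eta t}\El$, $t\le0$, is introduced through a vector potential:
\begin{equation}\label{Ht}
H(t)=H_{\F(t)},\qquad H_\F=(-i\nabla-\A_\omega-\F)^2+V_\omega,\qquad \F(t)=\eta^{-1}\e^{\eta t}\El .
\end{equation}
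Starting from an equilibrium state $\zeta=f(H)$, the density matrix obeys the Liouville equation
\begin{equation}\label{liou}
i\partial_t\varrho(t)=H(t)\varrho(t)-\big(H(t)\varrho(t)^*\big)^*,\qquad \lim_{t\to-\infty}\varrho(t)=\zeta ,
\end{equation}
and the current at time $0$ is
\[
\J(\eta,\El;\zeta)=-\T\big((\vv-2\F(0))\varrho(0)\big).
\]
The minus sign is the charge of the particle. It makes the direct conductivity non-negative, and our $\J$ and $\sigma$ are the negatives of those in \cite{BGKS}.

Our first result is that \cite[Theorems 1.1 and 1.2]{BGKS} need no regularity of the initial state.

\begin{theorem}\label{thmKubo}
Let $f\ge0$ be a Borel function with $\sup_{\lambda\ge1-\gamma}(\lambda+\gamma)^Nf(\lambda)<\infty$ for all $N\ge0$. Let $\zeta=f(H)$ and $\eta>0$. Then \eqref{liou} has a solution in $\K_1\cap\K_2$, unique in each of the two spaces. The current is well defined and differentiable at $\El=0$, with derivative
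\begin{equation}\label{kubo}
\sigma_{jk}(\eta;\zeta)=\frac2\eta\Big\{\T(\zeta)\,\delta_{jk}-\re\big\la\vv_j\zeta^{1/2},(\Ll-i\eta)^{-1}\vv_k\zeta^{1/2}\big\ra\Big\}.
\end{equation}
If $f$ vanishes at high energies, $\J$ is an entire function of $\El$.
\end{theorem}

In particular the theorem covers $P=\chi_{(-\infty,E_F]}(H)$ for every $E_F$. When $\zeta=P$ we omit it from the notation. Our main result bounds everything that linear response neglects by the direct conductivity $\tr\sigma(\eta)=\sum_j\sigma_{jj}(\eta)$.

\begin{theorem}\label{thmMain}
There is a numerical constant $C$ such that, for every $H$ as above, every $E_F\in\R$, every $\eta>0$ and every $\El\in\R^d$,
\begin{equation}\label{main}
\big|\J(\eta,\El)-\sigma(\eta)\El\big|\le C\,\theta(1+\theta)^7\,|\El|\tr\sigma(\eta),
\end{equation}
where
\begin{equation}\label{theta}
\theta=\frac{w|\El|}{\eta^2},\qquad w=c_0\sqrt{\max\{E_F+\gamma,\eta\}} .
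\end{equation}
\end{theorem}

Here $w$ bounds the speed of a particle in the Fermi sea. Thus $\theta$ compares the energy $w|\El|/\eta$ that the field can supply during the switching with the energy resolution $\eta$. Since \eqref{main} is a relative bound, it is informative both in a metal, where $\tr\sigma(\eta)$ may be of order $1/\eta$, and in an insulator, where it tends to zero.

\begin{corollary}\label{cor}
\emph{(i)} Suppose that $\sigma(\eta)$ has a finite limit $\sigma$ as $\eta\to0$, and let $K(\eta)>0$ satisfy $K(\eta)(1+K(\eta))^7\tr\sigma(\eta)\to0$. Then
\begin{equation}\label{joint}
\lim_{\eta\to0}\ \sup_{0<|\El|\le K(\eta)\eta^2}\frac{|\J(\eta,\El)-\sigma\El|}{|\El|}=0 .
\end{equation}
\emph{(ii)} Under \eqref{loc}, the limit \eqref{joint} holds for every bounded function $K$, with the Kubo--St\v reda tensor
\begin{equation}\label{KS}
\sigma_{jk}=i\,\T\big(P\big[[x_j,P],[x_k,P]\big]\big).
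\end{equation}
\emph{(iii)} Let $\zeta_\beta=(1+\e^{\beta(H-E_F)})^{-1}$. For $\eta\le1$, all $\El$, and $\theta_0=|\El|/\eta^2$,
\[
|\J(\eta,\El;\zeta_\beta)-\sigma(\eta;\zeta_\beta)\El|\le C'\theta_0(1+\theta_0)^7|\El|\tr\sigma(\eta;\zeta_{\beta/2}),
\]
where $C'$ depends only on $\beta,E_F,\gamma,c_0$.
\end{corollary}

Part (ii) has the hypothesis of \cite[Theorem 1.3]{BGKS}, where $\El\to0$ is taken before $\eta\to0$. It is natural to ask whether the two limits can be taken in any manner. They cannot, and (ii) is best possible.

\begin{theorem}\label{thmSharp}
Let $d\ge1$, and let $K(\eta)>0$ be any function with $\limsup_{\eta\to0}K(\eta)=\infty$. There are an ergodic operator $H_\omega=-\Delta+V_\omega$, with $V_\omega$ locally bounded and uniformly bounded below, and a Fermi energy such that \eqref{loc} holds and
\[
\limsup_{\eta\to0}\ \sup_{0<|\El|\le K(\eta)\eta^2}\frac{\El\cdot\J(\eta,\El)}{|\El|^2}=+\infty .
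\]
\end{theorem}

The tensor \eqref{KS} is antisymmetric, so \eqref{joint} fails in this example. Hence \eqref{loc} implies \eqref{joint} \emph{if and only if} $K$ stays bounded as $\eta\to0$. In particular the threshold $\eta^2$ in Theorem~\ref{thmMain} is sharp. We do not claim that the exponent $7$ is optimal. Nor do our results replace those quoted above for spectral and mobility gaps, which allow much larger fields; Theorem~\ref{thmSharp} shows that some hypothesis beyond \eqref{loc} is needed there.

Let us indicate how Theorem~\ref{thmMain} is proved. A direct estimate of the Duhamel series bounds the nonlinear current by the square of a localization length at frequency $\eta$. That quantity does not vanish in an insulator, and it is not bounded by a multiple of $\tr\sigma(\eta)$. We use instead the fact that a constant vector potential does not change the ground state energy. Testing this on suitable states yields the $f$-sum rule at second order in the vector potential. At third and fourth order it yields bounds on precisely the combinations that occur in the nonlinear current (Lemma~\ref{lemkey}). The other terms are controlled by an $\mathrm L^3$ inequality for a regularized position operator (Lemma~\ref{lemY}).

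Several of the ideas have a history. The variational principle is the one in Bloch's argument for the absence of equilibrium currents \cite{Bo}, and we use it as in Landau's inequality for the derivative of a non-negative function. The regularized position operator is a relative of the quasi-adiabatic generator of \cite{HW} and of the dressing in \cite{T}. The time scale $|\El|^{-1/2}$, and the Landau--Zener mechanism behind our example, are known from the physics of graphene \cite{RLKK,DM}.

\section{Ergodic magnetic media and the Fermi sea}\label{sec2}

\subsection{The ergodic Hamiltonian}

\begin{assumption}\label{assH}
Almost surely $\A_\omega\in\mathrm L^4_{\rm loc}$, $\nabla\cdot\A_\omega\in\mathrm L^2_{\rm loc}$, and $V_\omega=V_+-V_-$, where $0\le V_\pm\in\mathrm L^2_{\rm loc}$ and $V_-$ is $\Delta$-bounded with relative bound less than one. The map $\omega\mapsto H_\omega$ is measurable, and covariant with respect to magnetic translations and an ergodic action of $\Z^d$.
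\end{assumption}

This is \cite[Assumption 4.1]{BGKS}. We use the following facts from that paper, none of which involves localization.
\begin{itemize}
\item[(a)] $H$ is essentially self-adjoint on $C_c^\infty(\R^d)$, \eqref{c0} holds, and $\tr\chi_0P\chi_0$ is bounded by a polynomial in $E_F$. The constants depend only on $d$ and the relative bound for $V_-$ (Propositions 2.1 and 2.3 there).
\item[(b)] On the common domain $\mathcal D(H)$ we have $H_\F=H-\F\cdot\vv+|\F|^2=\e^{i\F\cdot\x}H\e^{-i\F\cdot\x}$ (Proposition 2.5, Lemma 2.6). Conjugation by $\e^{i\F\cdot\x}$ preserves covariance and $\T$.
\item[(c)] $H(t)$ has a covariant unitary propagator $U(t,r)$, which preserves $\mathcal D(H)$ and satisfies $\|(H(t)+\gamma)U(t,r)(H(r)+\gamma)^{-1}\|\le\e^{c|\F(t)-\F(r)|}$ (Theorem 2.7).
\item[(d)] The bounded covariant operators form a von Neumann algebra $\K_\infty$, on which $\T$ is a faithful normal semifinite trace (Section 3.5). In particular H\"older's inequality holds for the norms $\|\cdot\|_p$ \cite{FK}.
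\end{itemize}

\subsection{Operators supported on the Fermi sea}

Fix $E_F$ and $\eta$, and let $Q=1-P$ and $n=\T(P)$. We set
\[
u=\sqrt{\max\{E_F+\gamma,\eta\}},\qquad w=c_0u,\qquad M=u^{-1}(H+\gamma)^{1/2},\qquad L=\eta^{-1}\Ll ,
\]
so that $\|MP\|_\infty\le1$. We will work in the spaces
\[
\M=\{A\in\K_\infty;\ A=AP\},\qquad \M_1=\{A\in\M;\ \operatorname{Ran}A\subset\mathcal D(H),\ HA\in\K_\infty\}.
\]
Elements of $\M$ satisfy $\|A\|_p\le n^{1/p}\|A\|_\infty$, so all traces below are finite. On $\M_1$ we have $\eta LA=HA-A(HP)$, and $L$ commutes with left multiplication by $P$ and $Q$. For $e\in\R^d$ and $A\in\M_1$, let
\[
v_e=w^{-1}e\cdot\vv,\qquad a_e=Pv_eP,\qquad b_e=Qv_eP,\qquad \V_eA=v_eA-Aa_e,
\]
and $\tn A_p=\|A\|_p+\|MA\|_p$. The map $\V_e\colon\M_1\to\M$ is symmetric for $\la\cdot,\cdot\ra$, and $\V_eP=b_e$. For $|e|=1$ and $p=2,\infty$, the bound \eqref{c0} gives
\[
\|a_e\|_\infty\le1,\qquad \|b_e\|_\infty\le1,\qquad \|\V_eA\|_p\le\tn A_p .
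\]
On $Q\K_2P$ the operator $L$ is non-negative, and there we write $\|A\|_\pm=\|(L+1)^{\pm1/2}A\|_2$.

\begin{lemma}\label{lemres}
Let $p\in\{2,\infty\}$ and $k\ge1$.
\begin{itemize}
\item[(i)] If $A\in\M_1$, then $\|MA\|_p^2\le\|A\|_p^2+\|A\|_p\|LA\|_p$. If $A\in Q\M_1$, then $\|MA\|_2\le\|A\|_+$.
\item[(ii)] If $A\in\M$, then $B=(L-ik)^{-1}A\in\M_1$, with $\|LB\|_p\le2\|A\|_p$ and $\tn B_p\le3k^{-1/2}\|A\|_p$. If $A\in Q\M$, then also $\|B\|_+\le\sqrt2\,\|A\|_-$.
\item[(iii)] On $Q\M$ the maps $\e^{-tL}$, $t\ge0$, are contractions for $\|\cdot\|_\infty$, and $(L+\epsilon)^{-1}Q\M\subset Q\M_1$ for $\epsilon>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $M^2A=\eta u^{-2}LA+A(M^2P)$ and $\eta\le u^2$. Together with $\|MA\|_p^2\le\|A\|_p\|M^2A\|_p$ and $\|MA\|_2^2=\la A,M^2A\ra$, this gives (i).

For (ii), write $B=i\int_0^\infty\e^{-kt}\e^{-itH/\eta}A\e^{itH/\eta}\di t$, so that $\|B\|_p\le\|A\|_p/k$. The function $t\mapsto\e^{-itH}B\e^{itH}$ is strongly differentiable. Since $HP$ is bounded, so is $t\mapsto \e^{-itH}B$. Hence $\operatorname{Ran}B\subset\mathcal D(H)$ and $LB=A+ikB$. The bounds follow from (i) and from $\sqrt2\,|\lambda-ik|\ge\lambda+1$ for $\lambda\ge0$.

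Part (iii) follows from $\e^{-tL}A=\e^{-t(H-E_F)/\eta}QA\,\e^{t(H-E_F)/\eta}P$, from (ii), and from the resolvent identity.
\end{proof}

\subsection{A consequence of gauge invariance}

\begin{lemma}\label{lemvar}
Let $\Psi\in\M_1$ with $\Psi^*\Psi=P$, and let $P_\F=\e^{i\F\cdot\x}P\e^{-i\F\cdot\x}$. Then
\begin{equation}\label{var}
\begin{split}
\la\Psi,\Ll\Psi\ra-\la\Psi,\F\cdot\vv\,\Psi\ra+n|\F|^2&=\la\Psi,H_\F\Psi\ra-\T(HP)\\
&=\big\||H_\F-E_F|^{1/2}(\Psi\Psi^*-P_\F)\big\|_2^2 .
\end{split}
\end{equation}
Moreover, $\T(\vv f(H))=0$ for every bounded Borel function $f$ that vanishes at high energies.
\end{lemma}

\begin{proof}
The first equality follows from (b) and $\Psi^*\Psi=P$. Let $\varrho=\Psi\Psi^*$, a projection of trace $n$, and let $G=|H_\F-E_F|^{1/2}$. Since $\T(HP)=\T(H_\F P_\F)$ and $\T(P_\F)=n$, the middle expression equals
\[
\|G(1-P_\F)\varrho\|_2^2-\|GP_\F\varrho\|_2^2+\|GP_\F\|_2^2=\|G(1-P_\F)\varrho\|_2^2+\|GP_\F(1-\varrho)\|_2^2 ,
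\]
which is $\|G(\varrho-P_\F)\|_2^2$. Taking $\Psi=P$, we get $\F\cdot\T(\vv P)\le n|\F|^2$ for all $\F$, so $\T(\vv P)=0$. As $E_F$ is arbitrary, the measure $I\mapsto\T(\vv\chi_I(H))$ vanishes.
\end{proof}

\section{The Kubo formula without localization}

\subsection{Solving the Liouville equation}

We write $\El=|\El|e$ with $|e|=1$, and $z=\theta\e^{\eta t}$, so that $\F(t)\cdot\vv=\eta zv_e$. Instead of $\varrho(t)$ we evolve an isometry of the Fermi sea onto the occupied states. Such an isometry is determined only up to a unitary on $\operatorname{Ran}P$. The operators $g_1,g_2$ below record this freedom, which will be important in Section~\ref{sec4}.

\begin{proposition}\label{propseries}
Let $g_1,g_2\in P\K_\infty P$ be self-adjoint, of norm at most one. Define $\Psi_{-1}=0$, $\Psi_0=P$, and
\begin{equation}\label{rec}
(L-ik)\Psi_k=v_e\Psi_{k-1}-\Psi_{k-1}g_1-\Psi_{k-2}g_2,\qquad k\ge1 .
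\end{equation}
Then $\Psi(z)=\sum_kz^k\Psi_k$ and $H\Psi(z)$ are entire in operator norm, $\sum_k\tn{\Psi_k}_\infty$ is bounded by a numerical constant, and $\Psi(z)^*\Psi(z)=P$ for $z\ge0$.

Suppose that either $\zeta=P$, or $g_1=g_2=0$ and $\zeta=f(H)$ with $f\ge0$ bounded and zero on $(E_F,\infty)$. Then $\varrho(t)=\Psi(z)\zeta\Psi(z)^*$ solves \eqref{liou} in $\K_1$ and $\K_2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemres}(ii), $x_k=\tn{\Psi_k}_\infty$ satisfies $x_0\le2$ and $x_k\le3k^{-1/2}(x_{k-1}+x_{k-2})$. Also $\|L\Psi_k\|_\infty\le2(x_{k-1}+x_{k-2})$. Both sequences therefore decay faster than any exponential, with numerical constants. As a function of $t$, the sum satisfies
\begin{equation}\label{frame}
i\partial_t\Psi=H(t)\Psi-\Psi h(t),\qquad h(t)=(H+|\F(t)|^2)P-\eta(zg_1+z^2g_2),
\end{equation}
where $h(t)$ is bounded and self-adjoint. Thus $X=\Psi^*\Psi-P$ obeys $i\partial_tX=[h(t),X]$. Its norm is constant and vanishes at $t=-\infty$, so $X=0$. In both cases of the statement $\zeta$ commutes with $h(t)$, and \eqref{liou} follows by differentiation.
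\end{proof}

Equation \eqref{frame} shows that $\Psi$ at time $t$ is obtained from $\Psi$ at time $r$ by multiplying with $U(t,r)$ on the left and with a unitary on the right. Using (c) and letting $r\to-\infty$, we get
\begin{equation}\label{apriori}
\|(H(t)+\gamma)\Psi\|_\infty\le\e^{c|\El|/\eta}u^2,\qquad \varrho(t)=\lim_{r\to-\infty}U(t,r)\zeta U(r,t).
\end{equation}

\subsection{Computing the linear response}

\begin{proof}[Proof of Theorem~\ref{thmKubo}]
Uniqueness is proved at the end of the proof of \cite[Theorem 5.3]{BGKS}. That argument concerns the equation with zero initial datum, and does not involve $\zeta$.

Suppose first that $f$ vanishes above $E_F$, and apply Proposition~\ref{propseries} with $g_1=g_2=0$. Then
\begin{equation}\label{Jframe}
\J=2\T(\zeta)\F(0)-\la\Psi(\theta)\zeta^{1/2},\vv\,\Psi(\theta)\zeta^{1/2}\ra .
\end{equation}
Each $\theta^k\Psi_k$ is a homogeneous polynomial in $\El$, and the decay of $x_k$ shows that $\J$ is entire. The term of order zero vanishes by Lemma~\ref{lemvar}. Since $\theta\Psi_1=(\Ll-i\eta)^{-1}\F(0)\cdot\vv P$, the linear term is given by \eqref{kubo}.

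We claim that
\begin{equation}\label{block}
|\J-\sigma\El|\le C_\eta u^3\,\T(\zeta)|\El|^2\qquad\text{for }|\El|\le\eta,
\end{equation}
with $C_\eta$ independent of $E_F$ and $f$. If $\theta\le1$, the series bounds the left side by $Cw\theta^2\T(\zeta)$. If $\theta\ge1$, we estimate the two terms separately: $|\J|\le Cw\T(\zeta)$ by \eqref{apriori}, and $|\sigma\El|\le C(1+w\theta)\T(\zeta)$. This proves \eqref{block}.

For general $f$, decompose $\zeta=\sum_N\zeta_N$ with $\zeta_N=\zeta\chi_{(N-1,N]}(H)$, and treat $\zeta_N$ as above with $E_F=N$. By (a), $\|\zeta_N\|_p$ decays faster than any power of $N$. By \eqref{apriori}, the sums $\sum_N\varrho_N(t)$ and $\sum_NH(t)\varrho_N(t)$ converge in $\|\cdot\|_p$, $p=1,2,\infty$, uniformly in $t\le0$. So the first sum solves \eqref{liou}. The current and the right side of \eqref{kubo} are additive in $N$, and \eqref{block} can be summed.
\end{proof}

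Let now $\zeta=P$. The resolvent $(L-i)^{-1}$ maps self-adjoint elements of $P\K_\infty P$ to anti-self-adjoint ones. Hence the blocks $a_e$ do not contribute to \eqref{kubo}, and
\begin{equation}\label{kuboP}
e'\cdot\sigma(\eta)e=\frac{2w^2}{\eta^2}\Big\{\nu\,e'\cdot e-\re\la b_{e'},(L-i)^{-1}b_e\ra\Big\},\qquad\text{where }\nu=\frac{n\eta}{w^2}.
\end{equation}

\section{The nonlinear response}\label{sec4}

In this section $\zeta=P$, the letter $C$ denotes numerical constants, and
\[
s=\frac{\eta^2}{2w^2}\tr\sigma(\eta).
\]
Given unit vectors $e,e'$, we drop the index $e$ and replace the index $e'$ by a prime. Thus $b=b_e$, $\V'=\V_{e'}$, and so on.

\subsection{The regularized position operator}

We first turn Lemma~\ref{lemvar} into an inequality for operators from the Fermi sea to its complement.

\begin{lemma}\label{lemtrial}
If $S\in Q\M_1$, $\|S\|_\infty\le1$ and $\kappa\in\R$, then
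\begin{equation}\label{trial}
\kappa\la S,\V S\ra\le\la S,LS\ra-2\kappa\re\la S,b\ra+\nu\kappa^2+2|\kappa|\,\|S\|_3^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $T=(P-S^*S)^{1/2}$ and $\Psi=S+T$, so that $\Psi^*\Psi=P$. By cyclicity of the trace, $\la T,LT\ra=0$. Since $\T(a)=0$, we also have $\la T,vT\ra=\T(aT^2)=-\la S,Sa\ra$. Thus \eqref{var} with $\F=\kappa\eta e/w$, divided by $\eta$, gives
\[
0\le\la S,LS\ra-\kappa\la S,\V S\ra-2\kappa\re\la S,bT\ra+\nu\kappa^2 .
\]
Finally, $0\le P-T\le S^*S$ and these operators commute. Hence $|\la S,b(P-T)\ra|\le\|S\|_3\|P-T\|_{3/2}\le\|S\|_3^3$.
\end{proof}

Formally $b$ is proportional to $L(Q\,e\cdot\x\,P)$. The following substitute for $Q\,e\cdot\x\,P$ exists at every Fermi energy:
\[
Y=Y_e=(L+1)^{-1}b_e\in Q\M_1 .
\]
By Lemma~\ref{lemres}, $\|Y\|_\infty\le1$ and $\tn Y_\infty\le3$.

\begin{lemma}\label{lemY}
We have $e\cdot\sigma(\eta)e\ge0$, and
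\begin{gather}
\nu+\la Y,LY\ra-2\la Y,b\ra\le s,\qquad \|Y\|_-^2\le s,\label{Y2}\\
\|Y\|_4^4\le\|Y\|_3^3\le3s .\label{Y3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu$ be the spectral measure of $L$ in the vector $b$. Insert $S=\kappa(L+\epsilon)^{-1}b$ in \eqref{trial}, divide by $\kappa^2$, and let $\kappa\to0$. This gives $\nu\ge\int(\lambda+\epsilon)^{-1}\di\mu$ for all $\epsilon>0$, and hence the sum rule
\[
D:=\nu-\int\lambda^{-1}\di\mu(\lambda)\ge0 .
\]
By \eqref{kuboP},
\[
\frac{\eta^2}{2w^2}\,e\cdot\sigma(\eta)e=D+\int\frac{\di\mu(\lambda)}{\lambda(\lambda^2+1)} .
\]
This is non-negative for every $e$, and therefore at most $s$. The left sides in \eqref{Y2} equal $D+\int\lambda^{-1}(\lambda+1)^{-2}\di\mu$ and $\int(\lambda+1)^{-3}\di\mu$, so \eqref{Y2} follows.

To prove \eqref{Y3}, write $Y=\int_0^\infty b(t)\di t$ with $b(t)=\e^{-t(L+1)}b$. Then $\|b(t)\|_\infty\le1$, and $\beta(t)=\|b(t)\|_2$ satisfies
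\[
\int_0^\infty t^2\beta(t)^2\di t=\tfrac14\|Y\|_-^2\le\tfrac14s .
\]
In the product $b(t_1)b(t_2)^*b(t_3)$, estimate the factor with the smallest argument in operator norm and the other two in $\|\cdot\|_2$. By Hardy's inequality,
\[
\|Y\|_3^3=\|YY^*Y\|_1\le3\int_0^\infty\Big(\int_r^\infty\beta(t)\di t\Big)^2\di r\le12\int_0^\infty t^2\beta(t)^2\di t\le3s .
\]
The first inequality in \eqref{Y3} holds because $\|Y\|_\infty\le1$.
\end{proof}

Note that $\|Y\|_2^2$ is in general not bounded by $Cs$, so the quantities in the next lemma cannot be estimated by H\"older's inequality. This lemma is the key step.

\begin{lemma}\label{lemkey}
For all unit vectors $e,e'$,
\begin{equation}\label{key}
\big\|Q(\V'Y+\V Y')\big\|_-\le C\sqrt s,\qquad \big|\la Y,\V'Y\ra+2\re\la Y',\V Y\ra\big|\le Cs .
\end{equation}
\end{lemma}

\begin{proof}
The maps $e\mapsto Q\V_eY_e$ and $e\mapsto\la Y_e,\V_eY_e\ra$ are homogeneous polynomials of degrees two and three. The expressions in \eqref{key} are their derivatives in the direction $e'$. By polarization it suffices to treat $e'=e$.

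Let $B=Q\V Y$, $Z=(L+1)^{-1}B$, and $q=\|B\|_-=\|Z\|_+<\infty$. Then $\|Z\|_\infty\le3$ and $\la Z,\V Y\ra=q^2$. By Lemma~\ref{lemres}(i), $|\la Z,\V Z\ra|\le2q^2$, and $\|Z\|_3^3\le\|Z\|_\infty\|Z\|_2^2\le3q^2$.

We apply \eqref{trial} to $S=\kappa Y+\kappa^2Z$, where $\kappa=\pm\frac18$ has the sign of $\la Y,\V Y\ra$. The left side is at least
\[
|\kappa|^3|\la Y,\V Y\ra|+2\kappa^4q^2-2|\kappa|^5q^2 .
\]
Since $LY-b=-Y$, the first three terms on the right add up to
\[
\kappa^2\big(\nu+\la Y,LY\ra-2\la Y,b\ra\big)-2\kappa^3\re\la Z,Y\ra+\kappa^4\la Z,LZ\ra\le\kappa^2s+2|\kappa|^3q\sqrt s+\kappa^4q^2 ,
\]
where we used \eqref{Y2}. By \eqref{Y3}, the last term is at most $24\kappa^4s+24|\kappa|^7q^2$. Since $1-2|\kappa|-24|\kappa|^3\ge\frac12$, division by $\kappa^2$ gives
\[
\tfrac18|\la Y,\V Y\ra|+\tfrac1{128}\,q^2\le\tfrac{11}8s+\tfrac14q\sqrt s .
\]
Hence $q\le C\sqrt s$ and $|\la Y,\V Y\ra|\le Cs$.
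\end{proof}

\subsection{Estimates on the evolution}

We use Proposition~\ref{propseries} with
\[
g_1=a,\qquad g_2=g:=\tfrac12(b^*Y+Y^*b).
\]
This choice removes the second order energy shift, which would otherwise accumulate in $P\Psi$. Note that $\|g\|_p\le\|Y\|_p$ for all $p$. With $\N=z\partial_z$, the recursion \eqref{rec} becomes
\begin{equation}\label{evol}
i\N\Psi=\mathcal H\Psi,\qquad \mathcal HA=LA-z\V A+z^2Ag ,
\end{equation}
and $\mathcal H$ is symmetric on $\M_1$ for real $z$. We will need the identity
\begin{equation}\label{leib}
L(Y^*Y')=Y^*LY'-(LY)^*Y'=Y^*b'-b^*Y' .
\end{equation}
Define $\Phi_1$, $\Phi_2$, $\Xi$ and $\Phi$ by
\[
\Psi_1=Y+\Phi_1,\qquad \Psi_2=\Phi_2-\tfrac12Y^*Y,\qquad \Xi=\sum_{k\ge3}z^k\Psi_k,\qquad \Psi=P+zY+\Phi .
\]

\begin{proposition}\label{propest}
We have $\Phi_1=Q\Phi_1$ and
\begin{equation}\label{low}
\|\Phi_1\|_++\tn{\Psi_2}_2+\|Q\Psi_2\|_++\|LP\Phi_2\|_2\le C\sqrt s .
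\end{equation}
At $z=\theta$, with $\Theta=1+\theta$,
\begin{gather}
\|L\Xi\|_2\le C\theta^3\Theta^3\sqrt s,\qquad \|Q\Xi\|_++\|Q\N\Xi\|_+\le C\theta^3\Theta^4\sqrt s,\label{Xi}\\
\tn\Phi_2+\|Q\Phi\|_+\le C\theta\Theta^4\sqrt s,\qquad \|\Phi\|_2\le C\theta\Theta^3\sqrt s,\qquad \|\Psi-P\|_3\le C\theta\Theta^2s^{1/3}.\label{Phi}
\end{gather}
\end{proposition}

\begin{proof}
Since $\Psi_1=(L-i)^{-1}b$, we have $\Phi_1=(1+i)(L-i)^{-1}Y$. So $\|\Phi_1\|_+\le2\sqrt s$ by \eqref{Y2}, and $\|\V\Phi_1\|_2\le4\sqrt s$. Next, \eqref{leib} gives $P\V Y-g=b^*Y-g=-\frac12L(Y^*Y)$. The equation $(L-2i)\Psi_2=\V\Psi_1-g$ can therefore be written as
\[
(L-2i)\Phi_2=Q\V Y+\V\Phi_1-iY^*Y .
\]
Here $\|Q\V Y\|_-\le C\sqrt s$ by Lemma~\ref{lemkey}, and $\|Y^*Y\|_2\le\sqrt{3s}$ by \eqref{Y3}. Now \eqref{low} follows from Lemma~\ref{lemres}.

The remainder solves
\[
(\mathcal H-i\N)\Xi=R:=z^3(\V\Psi_2-\Psi_1g)-z^4\Psi_2g .
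\]
For a function $A(z)$ put $[A]=\sup_{0<z\le\theta}z^{-3}\|A(z)\|_2$. Since $\|Yg\|_2\le\|Y\|_4^2$, we have $[\N^jR]\le C\Theta\sqrt s$ for $j\le2$. Let
\[
q_j=\Theta\sup_{0<z\le\theta}z^{-3}\tn{\N^j\Xi}_2+\Theta^2[\N^j\Xi],
\]
which is finite by Proposition~\ref{propseries}. Differentiating the equation for $\Xi$, we find
\[
R_j:=(\mathcal H-i\N)\N^j\Xi=\N^jR+\sum_{l<j}\tbinom jl\big(z\V\N^l\Xi-2^{j-l}z^2(\N^l\Xi)g\big).
\]
Because $\mathcal H$ is symmetric and $\Xi(0)=0$, we have $\|\N^j\Xi(z)\|_2\le\int_0^z\|R_j(y)\|_2\di y/y$. Hence
\begin{equation}\label{ind1}
[\N^j\Xi]\le[R_j]\le C\Big(\Theta\sqrt s+\sum_{l<j}q_l\Big),\qquad j=0,1,2 .
\end{equation}
Solving the definition of $R_j$ for $L\N^j\Xi$, and using \eqref{ind1} for $j$ and $j+1$, we get
\begin{equation}\label{ind2}
[L\N^j\Xi]\le C\Big(\Theta\sqrt s+\sum_{l\le j}q_l\Big),\qquad j=0,1 .
\end{equation}
By Lemma~\ref{lemres}(i), $q_j\le C_\epsilon\Theta^2[\N^j\Xi]+\epsilon[L\N^j\Xi]$ for every $\epsilon>0$. We choose $\epsilon$ small enough to absorb the term $q_j$ coming from \eqref{ind2}. This yields $q_0\le C\Theta^3\sqrt s$ and then $q_1\le C\Theta^5\sqrt s$. Consequently
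\[
[\Xi]\le C\Theta\sqrt s,\qquad [L\Xi]+[\N\Xi]\le C\Theta^3\sqrt s,\qquad [L\N\Xi]\le C\Theta^5\sqrt s .
\]
As $\|QA\|_+^2\le\|A\|_2(\|A\|_2+\|LA\|_2)$, we obtain \eqref{Xi}, and also $\tn\Xi_2+\|Q\Xi\|_+\le C\theta^3\Theta^2\sqrt s$ at $z=\theta$. Since $\Phi=\theta\Phi_1+\theta^2\Psi_2+\Xi$, the first two bounds in \eqref{Phi} follow.

Finally, $\|\Phi\|_\infty\le C\theta$. For $\theta\le1$ this comes from the series, and for $\theta\ge1$ from $\|\Psi\|_\infty\le1$. The last bound in \eqref{Phi} follows from $\|\Phi\|_3^3\le\|\Phi\|_\infty\|\Phi\|_2^2$ and \eqref{Y3}.
\end{proof}

\subsection{The current}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Fix a unit vector $e'$, and evaluate everything at $z=\theta$. We have $\la\Psi,v'\Psi\ra=\la\Psi,\V'\Psi\ra$, because $\Psi^*\Psi=P$ and $\T(a')=0$. By the definition of $\J$ and by \eqref{kuboP},
\[
e'\cdot(\J-\sigma\El)=-wI,\qquad I=\la\Psi,\V'\Psi\ra-2\theta\re\la b',\Psi_1\ra .
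\]
Since $w\theta^2s=\frac12\theta|\El|\tr\sigma$, it suffices to show that $|I|\le C\theta^2\Theta^7s$.

Let $\widetilde\Psi=z^2\Psi_2+\Xi$. Inserting $\Psi=P+\theta Y+\Phi$, we get
\[
I=2\re\la b',\widetilde\Psi\ra+\theta^2\la Y,\V'Y\ra+2\theta\re\la\V'Y,\Phi\ra+\la\Phi,\V'\Phi\ra .
\]
In the first term we use $b'=(L+1)Y'$, together with the following consequence of \eqref{evol}:
\[
L\widetilde\Psi=i\N\widetilde\Psi+z\V(zY+\Phi)-z^2\Psi g .
\]
Since $\la Y',Pg\ra=0$, we arrive at
\begin{equation}\label{I}
\begin{split}
I={}&\theta^2\big\{\la Y,\V'Y\ra+2\re\la Y',\V Y\ra\big\}+\la\Phi,\V'\Phi\ra+2\re\la Y',(1+i\N)\widetilde\Psi\ra\\
&-2\theta^2\re\la Y',(\Psi-P)g\ra+2\theta\re\la\V'Y+\V Y',\Phi\ra .
\end{split}
\end{equation}
We estimate the five terms using Lemmas~\ref{lemY} and \ref{lemkey} and Proposition~\ref{propest}.
\begin{itemize}
\item The first is at most $C\theta^2s$, by \eqref{key}.
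\item The second is at most $\|\Phi\|_2\tn\Phi_2\le C\theta^2\Theta^7s$.
\item The third is at most $2\|Y'\|_-\|Q(1+i\N)\widetilde\Psi\|_+\le C\theta^2\Theta^5s$.
\item The fourth is at most $2\theta^2\|Y'\|_3\|\Psi-P\|_3\|g\|_3\le C\theta^3\Theta^2s$.
\item In the fifth, the contribution of $Q\Phi$ is at most $C\theta\sqrt s\,\|Q\Phi\|_+\le C\theta^2\Theta^4s$, by \eqref{key}.
\end{itemize}

It remains to treat the contribution $2\theta\re\la A,X\ra$ to the fifth term, where
\[
A=P(\V'Y+\V Y')={b'}^*Y+b^*Y',\qquad X=P\Phi=P(\Psi-P).
\]
Note that $\|A\|_3\le Cs^{1/3}$ and
\[
2\re\la A,X\ra=\T\big(A(X+X^*)\big)+\T\big((A^*-A)X\big).
\]
From $\Psi^*\Psi=P$ we get $X+X^*=-(\Psi-P)^*(\Psi-P)$. So the first trace is at most $C\theta^2\Theta^4s$, by H\"older's inequality and \eqref{Phi}.

In the second trace write $X=-\frac12\theta^2Y^*Y+X_1$, with $X_1=\theta^2P\Phi_2+P\Xi$. The part with $Y^*Y$ is at most $C\theta^2s$, by H\"older's inequality and \eqref{Y3}. By \eqref{leib} we have $A^*-A=L(Y^*Y'+{Y'}^*Y)$. Moving $L$ to the other factor gives
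\[
\big|\T\big((A^*-A)X_1\big)\big|\le2\|Y\|_4\|Y'\|_4\|LX_1\|_2\le C\theta^2\Theta^4s .
\]
Thus $\theta|\re\la A,X\ra|\le C\theta^2\Theta^5s$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) is immediate from \eqref{main}, since $w$ stays bounded as $\eta\to0$. Under \eqref{loc}, \cite[Theorem 1.3]{BGKS} says that $\sigma(\eta)$ converges to the antisymmetric tensor \eqref{KS}. So $\tr\sigma(\eta)\to0$, and (ii) follows.

For (iii), write $\zeta_\beta=\int\chi_{(-\infty,\lambda]}(H)\,p_\beta(\lambda)\di\lambda$, with $p_\beta(\lambda)=\frac\beta4\cosh^{-2}\big(\frac\beta2(\lambda-E_F)\big)$. By the proof of Theorem~\ref{thmKubo}, $\J$ and $\sigma$ are integrals of $f$ against measures of polynomial growth. Hence they are the averages of their zero temperature values with weight $p_\beta$. Now integrate \eqref{main}, and use $p_\beta(\lambda)\le8\e^{-\beta|\lambda-E_F|/2}p_{\beta/2}(\lambda)$ to absorb the powers of $w$.
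\end{proof}

\section{Optimality of the range of validity}

We now prove Theorem~\ref{thmSharp}. The medium will contain thick layers of periodic insulators with small gaps $m_j$, which occupy volume fractions $p_j$. Condition \eqref{loc} will follow from $\sum_jp_j/m_j<\infty$. On the other hand, a field $|\El|\gg m_j^2$ carries electrons across the gap, and the $j$-th material then contributes about $p_j/\eta$ to $|\J|/|\El|$. In this section $\A=0$, $E_F=\pi^2$, and constants may depend on $d$.

\subsection{Media built from insulating cells}

On the unit cube centered at the origin, consider the potential
\[
V^{(m)}(x)=-2m\cos2\pi x_1+W^{(m)}(x_2,\dots,x_d),\qquad 0<m\le m_*\le\tfrac14 .
\]
If $d=1$ we set $W^{(m)}=0$. If $d\ge2$, $W^{(m)}$ equals $-4\pi^2(d-1)$ on $[-\frac14,\frac14]^{d-1}$ and a large constant elsewhere. As this constant tends to infinity, the Dirichlet and the Neumann eigenvalues of the transverse operator both increase to those of the Dirichlet problem on the small cube, and the ground states converge. We fix the constant so that both lowest eigenvalues lie in $[-m/4,0]$, the second Neumann eigenvalue exceeds $2\pi^2$, and the two ground states have overlap at least $\frac34$.

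In the variable $x_1$, the test function $\cos\pi x_1$ shows that the lowest Dirichlet eigenvalue is at most $\pi^2-m$. The lowest Neumann eigenvalue is at least $-2m$, and the second is $\pi^2+m+O(m^2)$. Therefore, if $m_*$ is small, the eigenvalues and the normalized ground states of the cell satisfy
\begin{equation}\label{cell}
\lambda_1^D\le E_F-m,\qquad \lambda_2^N\ge E_F+\tfrac m2,\qquad \la\phi^N,\phi^D\ra\ge\tfrac12 .
\end{equation}

A \emph{tiling} is a potential that equals $V^{(m(y))}(x-y)$ on the unit cube centered at $y$, for some function $m\colon\Z^d\to(0,m_*]$. We write $\chi_y$ for the indicator of that cube, and $V^{(m)}$ also for the periodic tiling. Tilings are locally bounded and have a common lower bound, so (a)--(c) hold with uniform constants. We say that $V_j\to V$ \emph{locally} if on each cell $V_j=V$ for large $j$. In that case $H_j\to H$ in the strong resolvent sense, since $C_c^\infty(\R^d)$ is a core.

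\begin{lemma}\label{lemgap}
For any tiling, $E_F$ is not an eigenvalue of $H$, and its distance to the spectrum is at least $\frac1{20}\inf_ym(y)$.
\end{lemma}

\begin{proof}
Given $\psi\in\mathcal D(H)$, let
\[
\psi_-=\sum_y\frac{\la\phi_y^N,\psi\ra}{\la\phi_y^N,\phi_y^D\ra}\,\phi_y^D,\qquad\psi_+=\psi-\psi_- .
\]
Both functions are in the form domain, $\|\psi_-\|\le2\|\psi\|$, and $\psi_+$ is orthogonal to every $\phi_y^N$. Let $\mathfrak q$ be the quadratic form of $H-E_F$. By \eqref{cell},
\[
\tfrac14\sum_ym(y)\|\chi_y\psi\|^2\le\mathfrak q(\psi_+)-\mathfrak q(\psi_-)=\re\la\psi_+-\psi_-,(H-E_F)\psi\ra\le5\|\psi\|\,\|(H-E_F)\psi\| .\qedhere
\]
\end{proof}

Let $\vartheta$ be a smooth cutoff at scale $R\ge1$, equal to one on the cube at the origin. If two tilings $V,V'$ agree on its support, then on $\mathcal D(H)$
\begin{equation}\label{cut}
H'(t)\vartheta-\vartheta H(t)=[H(t),\vartheta],\qquad \|[H(t),\vartheta](H(t)+\gamma)^{-1}\|\le C/R ,
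\end{equation}
and the same holds without the electric field. For a tiling $V$ we set $\xi(V)=\sum_k\|[x_k,P]\chi_0\|_{\HS}^2$.

\begin{lemma}\label{lemxi}
\begin{itemize}
\item[(i)] $\xi(V^{(m)})\le C/m$.
\item[(ii)] Fix $m>0$. On the tilings with $\inf_ym(y)\ge m$ the function $\xi$ is bounded. Moreover, $|\xi(V)-\xi(V')|\to0$ as $R\to\infty$, uniformly over pairs of such tilings that agree for $|y|\le R$.
\item[(iii)] If $V_j\to V$ locally, then $\xi(V)\le\liminf_j\xi(V_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{var} with $\Psi=P$ and Lemma~\ref{lemgap}, $\|P-P_\F\|_2^2\le20n|\F|^2/m$. The left side is $\iint|\e^{i\F\cdot(x-x')}-1|^2|P(x,x')|^2\chi_0(x')\di x\di x'$. Divide by $|\F|^2$ and apply Fatou's lemma to get (i).

In (ii), $P$ is a Riesz integral over a fixed contour that stays at a fixed distance from the spectrum. The Combes--Thomas estimate (e.g., \cite{GK}) gives $\|\chi_yP\chi_0\|\le C_m\e^{-c_m|y|}$. By \eqref{cut} and the resolvent identity, $\|\vartheta P-P'\vartheta\|\le C_m/R$, and the same holds with $P'=P$. Hence $\|(P-P')\chi_0\|\le C_m/R$. By (a), the trace norm of $\chi_yP\chi_0$ is uniformly bounded. The squared Hilbert--Schmidt norm is at most the product of the operator norm and the trace norm. So the sum $\sum_y\|\chi_y[x_k,P]\chi_0\|_{\HS}^2$ converges uniformly, and each of its terms changes by $o(1)$ when $P$ is replaced by $P'$.

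In (iii), $P_j\to P$ strongly because $E_F$ is not an eigenvalue of $H$. The claim follows from Fatou's lemma.
\end{proof}

\subsection{The absorbed energy}

For an ergodic medium, let $W(\eta,\El)=\T(H(0)\varrho(0))-\T(HP)$. By \eqref{frame}, the derivative of $\la\Psi,H(t)\Psi\ra$ is $\la\Psi,\dot H(t)\Psi\ra$. The current at time $t$ is $\J(\eta,\e^{\eta t}\El)$, by translation in time. Thus, with $e_1$ the first coordinate vector,
\begin{equation}\label{work}
W(\eta,\mathcal Ee_1)=\frac1\eta\int_0^{\mathcal E}\J_1(\eta,\mathcal E'e_1)\di\mathcal E' .
\end{equation}

\begin{lemma}\label{lemLZ}
There is $c_1>0$ with the following property. For every $N\ge1$ there is $K_N$ such that, if $\eta$ is small enough, $m=N\eta$ and $F=K_N\eta$, then for some $R$ every ergodic tiling satisfies
\[
W(\eta,\eta Fe_1)\ge c_1F^2\;\mathbb P\{m(y)=m\text{ for all }|y|\le R\}.
\]
\end{lemma}

\begin{proof}
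Write $K=K_N$ and $F(t)=F\e^{\eta t}$. Let $\Omega=\lim_{r\to-\infty}U(0,r)\e^{-irH}$ on $\operatorname{Ran}P$. By Duhamel's formula the limit exists in norm, uniformly over all tilings, and $\varrho(0)=\Omega P\Omega^*$.

\emph{Step 1.} We show that for the periodic tiling $V^{(m)}$,
\begin{equation}\label{pure}
\big\|(H(0)-E_F)_+^{1/2}\,\Omega P\big\|_2^2\ge\frac{F^2}{192\pi}.
\end{equation}
The variables separate. By Dirichlet--Neumann bracketing, the lowest transverse band is isolated and lies in $[-m/4,0]$. It has trace one per unit volume and is not affected by the field. The lowest longitudinal band lies below $E_F$. It therefore suffices to prove \eqref{pure} for $d=1$, with $P$ the projection on the lowest band and $E_F$ replaced by $\pi^2+m/4$.

In the Bloch fiber with quasimomentum $q-\pi$, the Schr\"odinger equation reads
\[
i\dot c_l=\epsilon_l(t)c_l-m(c_{l-1}+c_{l+1}),\qquad \epsilon_l(t)=(2\pi l-\pi+q-F(t))^2,\quad l\in\Z ,
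\]
and $\T=\frac1{2\pi}\int\!\di q\,\tr$. Fix $q\in[F/3,F/2]$. Let $c(t)$ be the normalized solution that is asymptotic to the ground state at $t=-\infty$. At that time $\epsilon_l-\epsilon_0\ge4\pi q$ for $l\ne0$, so the ground state is $\delta_0+O(N/K)$. Up to a phase, $c(r)$ differs from it by $O(F(r)/\eta)$. Hence there is a numerical $\epsilon>0$ such that $|c_0(r)|^2\ge\frac34$ at the time $r=-\eta^{-1}\log(K/\epsilon)$, provided $K/N$ is large.

The products $X_\pm=\overline{c_0}\,c_{\pm1}$ satisfy
\[
\partial_t|c_0|^2=-2m\im(X_++X_-),\qquad i\dot X_\pm=\Delta_\pm X_\pm+O(m),
\]
where $\Delta_+=4\pi(q-F(t))$ and $\Delta_-=8\pi^2+4\pi(F(t)-q)$. Let $\delta=\eta\sqrt K$. For $K\ge36$, the times at which $|q-F(t)|\le\delta$ form an interval of length at most $12/\delta$. Outside this interval $\Delta_\pm$ is monotone with $|\Delta_\pm|\ge\delta$, and we integrate by parts. This gives $|\int_r^0X_\pm\di t|\le C(1+m|r|)/\delta$. Therefore
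\[
\big||c_0(0)|^2-|c_0(r)|^2\big|\le\frac{CN\big(1+N\log(K/\epsilon)\big)}{\sqrt K}\le\frac14
\]
if $K=K_N$ is large enough. In particular $|c_0(0)|\ge\frac12$.

Let $\Pi$ be the spectral projection of the fiber Hamiltonian at $t=0$ onto $[\pi^2+2F,\infty)$. Since $\epsilon_0(0)\ge\pi^2+\pi F$, we have
\[
\|(1-\Pi)\delta_0\|\le\frac{\sqrt2\,m}{(\pi-2)F}\le\frac14 ,
\]
and so $\|\Pi c(0)\|\ge\frac14$. As $2F-m/4\ge F$, each such fiber contributes at least $F/16$. Integrating over $q\in[F/3,F/2]$ gives \eqref{pure}.

\emph{Step 2.} Let $f,\phi$ be continuous functions of compact support, with $0\le f\le\chi_{(-\infty,E_F]}$ and $0\le\phi\le(\,\cdot-E_F)_+^{1/2}$. Set
\[
\Gamma(V)=\|\phi(H(0))\,\Omega f(H)\chi_0\|_{\HS}^2 .
\]
By \eqref{pure} and the spectral gap of $V^{(m)}$, we can choose $f$ and $\phi$ so that $\Gamma(V^{(m)})>c_1F^2$, with $c_1=1/(200\pi)$.

If $V_j\to V$ locally, then $U_j(0,r)\to U(0,r)$ strongly, by \eqref{cut}, (c) and Duhamel's formula. Hence $\phi(H_j(0))\Omega_jf(H_j)$ converges strongly, and $\Gamma(V)\le\liminf_j\Gamma(V_j)$. Consequently there is $R$ such that $\Gamma(V)\ge c_1F^2$ whenever $V$ agrees with $V^{(m)}$ for $|y|\le R$.

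Finally, for an ergodic tiling \eqref{var} gives
\[
W\ge\|(H(0)-E_F)_+^{1/2}\varrho(0)\|_2^2=\|(H(0)-E_F)_+^{1/2}\,\Omega P\|_2^2\ge\E\,\Gamma(V_\omega).\qedhere
\]
\end{proof}

\subsection{Construction of the medium}

\begin{proof}[Proof of Theorem~\ref{thmSharp}]
Let $N_j=4^j$. Choose $\eta_j\to0$ so that $K(\eta_j)\ge K_{N_j}$, Lemma~\ref{lemLZ} applies, and the numbers $m_j=N_j\eta_j$ decrease from $m_0=m_*$. Let $F_j$ and $R_j$ be given by that lemma, and put
\[
p_j=2^{-j}m_j=2^j\eta_j .
\]

Given distinct primes $\ell_j$, let $\omega=(\omega_j)_{j\ge1}$ be uniformly distributed in $\prod_j\Z/\ell_j\Z$. We let $y\in\Z^d$ act by adding $y_1$ to every coordinate. This action is ergodic, by the Chinese remainder theorem. Define the covariant sets
\[
B_j=\{y\in\Z^d;\ (y_1-\omega_j)\bmod\ell_j<p_j\ell_j\},\qquad B_0=\Z^d .
\]
Let $V_j$ be the tiling with $m(y)=m_i$, where $i\le j$ is the largest index such that $y\in B_i$.

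Consider a fixed ball around the origin. As $\ell_j\to\infty$, the probability that it meets $B_j$ and the probability that it lies in $B_j$ both tend to $p_j$. On the ball, $V_j=V_{j-1}$ if it misses $B_j$, and $V_j=V^{(m_j)}$ if it lies in $B_j$. By Lemma~\ref{lemxi}(i) and (ii), we can therefore choose the $\ell_j$ successively so large that:
\begin{itemize}
\item[(1)] $\E\,\xi(V_j)\le\E\,\xi(V_{j-1})+Cp_j/m_j+2^{-j}$;
\item[(2)] the ball of radius $R_j$ lies in $B_j$ with probability at least $p_j/2$;
\item[(3)] the ball of radius $\max_{i\le j}R_i$ meets $B_j$ with probability at most $2p_j$.
\end{itemize}
Since $\sum_j2p_j\le\frac12$, almost surely each $y$ belongs to finitely many $B_j$. Hence $V_j$ converges locally to an ergodic tiling $V_\omega$, which satisfies Assumption~\ref{assH}. By (1), Lemma~\ref{lemxi}(iii) and Fatou's lemma, $\E\,\xi(V_\omega)<\infty$. This is \eqref{loc}.

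By (2), (3) and the independence of the $\omega_j$, the tiling $V_\omega$ agrees with $V^{(m_j)}$ for $|y|\le R_j$ with probability at least $p_j/4$. Lemma~\ref{lemLZ} now gives $W(\eta_j,\eta_jF_je_1)\ge\frac14c_1p_jF_j^2$. By \eqref{work}, there is $\mathcal E_j$ with $0<\mathcal E_j\le\eta_jF_j\le K(\eta_j)\eta_j^2$ and
\[
\frac{\J_1(\eta_j,\mathcal E_je_1)}{\mathcal E_j}\ge\frac{2W(\eta_j,\eta_jF_je_1)}{\eta_jF_j^2}\ge\frac{c_1p_j}{2\eta_j}=c_12^{j-1}.
\]
The right side tends to infinity, and the theorem follows.
\end{proof}

\begin{thebibliography}{RLKK}

\bibitem[BDF]{BDF} Bachmann, S., De Roeck, W., Fraas, M.: The adiabatic theorem and linear response theory for extended quantum systems. Commun. Math. Phys. {\bf 361}, 997--1027 (2018).

\bibitem[BES]{BES} Bellissard, J., van Elst, A., Schulz-Baldes, H.: The noncommutative geometry of the quantum Hall effect. J. Math. Phys. {\bf 35}, 5373--5451 (1994).

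\bibitem[Bo]{Bo} Bohm, D.: Note on a theorem of Bloch concerning possible causes of superconductivity. Phys. Rev. {\bf 75}, 502--504 (1949).

\bibitem[BGKS]{BGKS} Bouclet, J.-M., Germinet, F., Klein, A., Schenker, J.H.: Linear response theory for magnetic Schr\"odinger operators in disordered media. J. Funct. Anal. {\bf 226}, 301--372 (2005). arXiv:math-ph/0408028.

\bibitem[BPH]{BPH} Bru, J.-B., de Siqueira Pedra, W., Hertling, C.: AC-conductivity measure from heat production of free fermions in disordered media. Arch. Ration. Mech. Anal. {\bf 220}, 445--504 (2016).

\bibitem[DL]{DL} De Nittis, G., Lein, M.: \emph{Linear Response Theory: An Analytic-Algebraic Approach}. Springer, 2017.

\bibitem[DEF]{DEF} De Roeck, W., Elgart, A., Fraas, M.: Derivation of Kubo's formula for disordered systems at zero temperature. Invent. Math. {\bf 235}, 489--568 (2024).

\bibitem[DG]{DG} Dombrowski, N., Germinet, F.: Linear response theory for random Schr\"odinger operators and noncommutative integration. arXiv:1103.5498.

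\bibitem[DM]{DM} D\'ora, B., Moessner, R.: Nonlinear electric transport in graphene: quantum quench dynamics and the Schwinger mechanism. Phys. Rev. B {\bf 81}, 165431 (2010).

\bibitem[ES]{ES} Elgart, A., Schlein, B.: Adiabatic charge transport and the Kubo formula for Landau-type Hamiltonians. Comm. Pure Appl. Math. {\bf 57}, 590--615 (2004).

\bibitem[FK]{FK} Fack, T., Kosaki, H.: Generalized $s$-numbers of $\tau$-measurable operators. Pacific J. Math. {\bf 123}, 269--300 (1986).

\bibitem[GK]{GK} Germinet, F., Klein, A.: Operator kernel estimates for functions of generalized Schr\"odinger operators. Proc. Amer. Math. Soc. {\bf 131}, 911--920 (2003).

\bibitem[HW]{HW} Hastings, M.B., Wen, X.-G.: Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance. Phys. Rev. B {\bf 72}, 045141 (2005).

\bibitem[HT]{HT} Henheik, J., Teufel, S.: Justifying Kubo's formula for gapped systems at zero temperature: a brief review and some new results. arXiv:2002.08669.

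\bibitem[KK]{KK} Kang, Y., Klein, A.: The Liouville equation for singular ergodic magnetic Schr\"odinger operators. arXiv:0811.3960.

\bibitem[KM]{KM} Klein, A., M\"uller, P.: The conductivity measure for the Anderson model. J. Math. Phys. Anal. Geom. {\bf 4}, 128--150 (2008).

\bibitem[MM]{MM} Marcelli, G., Monaco, D.: Purely linear response of the quantum Hall current to space-adiabatic perturbations. arXiv:2112.03071.

\bibitem[MPP]{MPP} Marcelli, G., Pigozzi, L., Porta, M.: Longitudinal conductivity at integer quantum Hall transitions. arXiv:2503.01381.

\bibitem[PS]{PS} Porta, M., Singh, H.P.: Large scale response of gapless $1d$ and quasi-$1d$ systems. arXiv:2411.04023.

\bibitem[RLKK]{RLKK} Rosenstein, B., Lewkowicz, M., Kao, H.C., Korniyenko, Y.: Ballistic transport in graphene beyond linear response. Phys. Rev. B {\bf 81}, 041416 (2010).

\bibitem[T]{T} Teufel, S.: Non-equilibrium almost-stationary states and linear response for gapped quantum systems. Commun. Math. Phys. {\bf 373}, 621--653 (2020).

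\end{thebibliography}
\end{document}
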